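\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mprob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\begin{center}
{\bf{\Large{Influence of the seed in preferential attachment graphs with several edges per vertex via a continuous time embedding}}}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\vspace*{.2in}
\end{center}

\begin{abstract}
We study whether a large preferential attachment graph retains information about the seed graph from which it grew, when each new vertex brings $m \ge 2$ edges. Bubeck, Mossel, and R\'acz left this question open, and the known answers concern trees. Using an embedding in pure-birth processes, we prove that the unlabeled graphs grown from two connected seeds stay at positive total variation distance, unless one seed is certain to grow into the other. The result holds for every $m \ge 2$ and for three standard ways of drawing the edges. It covers the Barab\'asi-Albert graph, uniform attachment, and attachment proportional to any power of the degree. For affine attraction functions, we also find the exact threshold above which the seed remains visible in the infinite limiting multigraph.
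\end{abstract}

\section{Introduction}

Many models for large networks are built one vertex at a time. In the model of Barab\'asi and Albert~\cite{BA99}, each new vertex sends $m$ edges to the existing graph, choosing their endpoints with probability proportional to degree. Replacing the degree by a function of the degree yields uniform attachment, as well as sublinear and superlinear preferential attachment~\cite{KRL00}. All of these models must be started from some finite graph, called the seed. The limiting degree distribution typically does not depend on this choice, and it is natural to ask whether anything does.

Bubeck, Mossel, and R\'acz~\cite{BMR15} phrased this as a testing problem: the seed has an influence if the unlabeled graphs grown from two different seeds stay at positive total variation distance. For linear preferential attachment trees, where $m=1$, they proved this for seeds with different degree sequences. Curien et al.~\cite{CDKM15} extended the result to all pairs of trees on at least three vertices. Bubeck et al.~\cite{BEMR17} then treated uniform attachment trees, and Marchand and Manolescu~\cite{MM20} treated affine preferential attachment trees. One of the open problems of~\cite{BMR15} is what happens when several edges are added at each step. R\'acz and Bubeck~\cite[Question 4.3]{RB17} ask more broadly for a large natural class of growing graphs in which the seed has an influence. To our knowledge, neither question has been answered for $m \ge 2$.

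Some related facts are known for such graphs. The number of edges and the $(m+1)$-core separate certain pairs of seeds. Repeatedly deleting vertices of degree $m$ reveals part of the order of arrival~\cite{LMS19}, and Briend et al.~\cite{BCL23} used small subgraphs containing two cycles to locate the oldest vertex. Kleinberg and Kleinberg~\cite{KK05} showed that the infinite limit of the Barab\'asi-Albert graph is random when $m \ge 3$, but is deterministic up to isomorphism when $m=2$. In the latter case, one cannot expect to identify the seed from the patterns that are present in the limit.

The proofs for trees in~\cite{CDKM15, BEMR17, MM20} rest on exact recursions for weighted subtree counts, which require an affine attraction function. Jog and Loh~\cite{JogLoh17} avoided a similar restriction when studying centroids of sublinear preferential attachment trees. They stop the tree at a chosen state, restart it in continuous time as a Crump-Mode-Jagers (CMJ) branching process, and compare the almost sure limits attached to its different parts. These limits order the vertices for good, and a late vertex beats its predecessors with summable probability. We carry this idea over to graphs. Each vertex receives a limiting \emph{delay}, and differences of delays can be read off from the degrees. We then consider the rare event that everything that could have been born before a certain vertex lags far behind it. The exponential cost of this event detects a single superfluous vertex in the early history of the graph. The use of tail estimates for limiting degrees to separate seeds goes back to~\cite{BMR15}.

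This paper makes two contributions. First, we answer both questions for $m\ge2$. If the attraction function is sublinear, or nondecreasing and concave, or explosive, then distinct \emph{distributions} on seeds of a given size stay at positive total variation distance. This determines exactly which pairs of connected seeds can be distinguished. Second, for the attraction function $d+\beta$, we show that the infinite limiting multigraph determines the seed distribution if and only if $\beta > -m(m-2)/(m-1)$. The Barab\'asi-Albert graph with $m=2$ lies exactly on this threshold.

Section~\ref{SecPrelim} defines the model and its continuous time embedding. Section~\ref{SecSeed} proves that the seed has an influence, and Section~\ref{SecInfinite} treats the infinite graph. Section~\ref{SecDisc} describes what remains open. The appendices contain the proofs of the supporting results. \\

\textbf{Notation:} Graphs may have parallel edges, but no loops. We write $V(G)$ for the vertex set of $G$, $|G|$ for its size, and $\deg_G v$ for the degree of $v$. For a finite set $Y$ of vertices, $e(Y)$ is the number of edges with both ends in $Y$, and $\kappa(Y) = e(Y) - m|Y|$ is the \emph{excess} of $Y$. We put $\kappa(G) = \kappa(V(G))$. The letters $c$ and $C$ denote positive constants that may change from line to line.

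\section{Preliminaries}\label{SecPrelim}

Fix integers $m \ge 2$ and $1 \le d_0 \le m$, and an attraction function $f : \{d_0, d_0+1, \dots\} \to (0,\infty)$.

\begin{definition}[Preferential attachment graph]
A \emph{seed} is a finite connected graph with at least two vertices and minimum degree at least $d_0$. Let $G_k$ be a seed with vertices $v_1, \dots, v_k$. For $n \ge k$, step $n$ turns $G_n$ into $G_{n+1}$ as follows. We make $m$ successive draws from $V(G_n)$, each of which selects a vertex with probability proportional to its weight. We then join a new vertex $v_{n+1}$ by one edge to the outcome of each draw. A vertex of degree $d$ in $G_n$ has weight $f(d)$ until it is first drawn in the step. After it has been drawn $j \ge 1$ times in the step, its weight is
\begin{itemize}
\item $f(d+j)$ under the \emph{sequential} rule,
\item $f(d)$ under the \emph{independent} rule,
\item $0$ under the \emph{simple} rule.
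\end{itemize}
Under the simple rule, seeds are also required to be simple graphs with at least $m$ vertices.
\end{definition}

The vertices drawn in step $n$ are the \emph{parents} of $v_{n+1}$, and descendants are defined accordingly. A vertex is \emph{older} than another if its index is smaller. A choice of parents is \emph{admissible} if it has positive probability. Thus any $m$ distinct vertices are admissible, and repetitions are allowed except under the simple rule. Every $G_n$ is again a seed, and $\kappa(G_n)$ does not depend on $n$. The isomorphism classes of the $G_n$ form a Markov chain, whose transition matrix we denote by $U$. We write $G_\infty$ for the union of the $G_n$, and $\mprob_G$ for the law of the process with seed $G$.

\begin{definition}[Types of attraction function]\label{DefTypes}
The function $f$ is \emph{sublinear} if $f(d) = o(d)$, and \emph{explosive} if $\sum_d 1/f(d) < \infty$. It is of \emph{linear type} if it is nondecreasing and concave, but not sublinear. In the last case, we rescale $f$ so that $f(d)/d \to 1$.
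\end{definition}

These classes include $f(d) = (d+\beta)^\alpha$ for every real $\alpha$ and every $\beta > -d_0$.

\begin{example}\label{ExaDouble}
Let $m=2$ and $f(d) = d$, with the sequential rule. Take a path on five vertices, attach a leaf to either its second or its third vertex, and double every edge. The two resulting seeds have the same degree sequence, so the graphs grown from them have identically distributed degree sequences at all times. By Theorem~\ref{ThmInfinite} below, their infinite limits are isomorphic almost surely. Theorem~\ref{ThmMain} shows that the seeds can be distinguished nevertheless.
\end{example}

We now pass to continuous time. Let $E_{v,d}$ be independent exponential random variables of mean one, indexed by vertices and degrees. Let $d_v(t)$ be the degree of $v$ at time $t$, including the draws of the current step, and let $w_v(t)$ be its weight. A vertex with $d_v(t)=d$ \emph{rings} when the integral of $w_v$, taken since $d_v$ became equal to $d$, reaches $E_{v,d}$. Each ring counts as a draw, and a new vertex is born at every $m^{\text{th}}$ ring. We write $\tau_v$ for the birth time of $v$, with $\tau_v = 0$ on the seed.

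By the memoryless property, each vertex rings at a rate equal to its weight. Hence the graphs seen at the birth times have the law of $(G_n)$, and the construction may be restarted afresh after any step. For $m=1$, this is the CMJ embedding used in~\cite{JogLoh17}. The construction with exponential variables is due to Rubin~\cite{Davis90}, and embeddings with several edges per vertex appear in Athreya et al.~\cite{AGS08}.

Suppose that $f$ is of linear type. Then $w_v(t) \le f(d_v(t))$, with equality unless $v$ has been drawn in the current step. Define
\begin{equation*}
\Phi(d) = \sum_{j=d_0}^{d-1} \frac{1}{f(j)}, \qquad
A_v = \sum_{d \ge d_v(\tau_v)} \frac{E_{v,d}-1}{f(d)}, \qquad
L_v = \int_{\tau_v}^\infty \left(1 - \frac{w_v(t)}{f(d_v(t))}\right) dt.
\end{equation*}
Thus $L_v \ge 0$ is the time that $v$ loses relative to a pure-birth process with rate function $f$. It vanishes under the sequential rule.

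\begin{definition}[Delay]
The \emph{delay} of $v$ is $B_v = \tau_v - \Phi(d_v(\tau_v)) + A_v + L_v$.
\end{definition}

Limits of this kind are also used in the study of persistent hubs~\cite{DM09, BB21}. The next theorem, proved in Appendix~\ref{AppCont}, collects the properties we need.

\begin{theorem}\label{ThmDelay}
Let $f$ be of linear type. Under each of the three rules, the following statements hold:
\begin{enumerate}
\item[(a)] Almost surely, all delays are finite, and $\Phi(\deg_{G_n} u) - \Phi(\deg_{G_n} v) \to B_v - B_u$ for all vertices $u$ and $v$. More precisely, $t - \Phi(d_v(t)) \to B_v$ as $t \to \infty$.
\item[(b)] The variables $A_v$ are independent, and $A_v$ is independent of the process up to time $\tau_v$. Moreover, $\E e^{\lambda A_v} < \infty$ for every real $\lambda < f(d_v(\tau_v))$.
\item[(c)] There is $\rho>0$, depending only on $f$, $m$, and the excess of the seed, such that $\E e^{-\theta \tau_{v_n}} = O(n^{-\theta/\rho})$ for every $\theta > 0$.
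\item[(d)] For every $\theta > 0$ there is $N(\theta)$ such that $\E e^{\theta L_v} < \infty$ whenever $v$ belongs to a seed with at least $N(\theta)$ vertices.
\end{enumerate}
\end{theorem}

\section{Influence of the seed}\label{SecSeed}

From now on, distributions on graphs are distributions on isomorphism classes. For distributions $\nu$ and $\nu'$ on seeds with $k$ vertices, define
\begin{equation*}
\delta(\nu, \nu') = \lim_{n \to \infty} \TV\left(\nu U^{n-k}, \, \nu' U^{n-k}\right).
\end{equation*}
The limit exists because the sequence is nonincreasing. Similarly, for seeds $S$ and $T$ of any sizes, $\delta(S,T)$ is the limiting total variation distance between the unlabeled $n$-vertex graphs grown from them.

\begin{theorem}\label{ThmMain}
Let $m \ge 2$, and let $f$ be sublinear, of linear type, or explosive. Under each of the three rules, any two distinct distributions $\nu$ and $\nu'$ on seeds with $k$ vertices satisfy $\delta(\nu, \nu') > 0$.
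\end{theorem}

\begin{corollary}\label{CorMetric}
Under the same assumptions, let $S$ and $T$ be seeds with $|S| \le |T|$. Then $\delta(S,T) = 0$ if and only if the graph with $|T|$ vertices grown from $S$ is almost surely isomorphic to $T$. Under the sequential and independent rules, $\delta$ is a metric on isomorphism classes of seeds.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{ThmMain} with $k = |T|$. For the second, let $\Delta$ be the maximum degree of $S$. After $j \ge 1$ steps, the maximum degree equals $\Delta + mj$ with positive probability. It is smaller whenever the first step draws two different vertices. Hence the graph is not deterministic after any positive number of steps.
\end{proof}

The exception does occur under the simple rule, where a complete graph has only one successor up to isomorphism.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The argument has four parts:
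\begin{itemize}
\item[(i)] Show that a difference between $\nu$ and $\nu'$ propagates to a graph $H$ of a special form.
\item[(ii)] Show that a copy of $H$ in $G_\infty$ reveals which vertices could have been born before it was completed.
\item[(iii)] Use this to construct an event that is much more likely for the seed $H$ than for any other seed of the same size and excess.
\item[(iv)] Convert this event into a lower bound on $\delta(\nu,\nu')$.
\end{itemize}

We begin with part (i). A seed $H$ with $|H|>m$ is \emph{pinned} if one of its vertices, called the \emph{tip}, has degree $m$, and all the others have degree greater than $m$.

\begin{lemma}[Proof in Appendix~\ref{AppGraphs}]\label{LemPinned}
Let $\sigma$ be a nonzero signed measure on the seeds with a given number of vertices and a given excess. Then $\sigma U^j(H) \ne 0$ for some $j \ge 0$ and some pinned seed $H$.
\end{lemma}

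Choose a value of the excess for which the restriction $\sigma$ of $\nu - \nu'$ to seeds of that excess is nonzero. Fix $j$ and $H$ as in the lemma, and put $h = |H|$. A \emph{rival} is a seed with $h$ vertices and excess $\kappa(H)$ that is not isomorphic to $H$. There are finitely many rivals, and $\sigma U^j$ is supported on $H$ and its rivals.

For part (ii), a \emph{copy} of $H$ means an embedding of $H$ in $G_\infty$ as a subgraph, not necessarily induced. Given a copy, write $z$ for its tip and $K$ for the set of its other $h-1$ vertices. The \emph{past} of the copy is the union of all finite sets $Y \subseteq V(G_\infty)$ such that
\begin{equation}\label{EqnPast}
K \subseteq Y, \qquad z \notin Y, \qquad \kappa(Y) = \kappa(H).
\end{equation}
This definition does not refer to the order of arrival.

\begin{lemma}\label{LemPast}
\begin{enumerate}
\item[(a)] Suppose the seed is a rival. Then every copy of $H$ has tip $v_n$ for some $n > h$, the copy lies in $G_n$, and its past contains $v_1, \dots, v_{n-1}$.
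\item[(b)] Suppose the seed is $H$, and consider the seed itself as a copy. Then every vertex of its past that lies outside $K$ has all its parents in the past. In particular, the past contains no descendant of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rival has as many vertices and edges as $H$, so it contains no copy of $H$. The youngest vertex of any copy is therefore some $v_n$ with $n > h$. It has only $m$ edges to older vertices, so it is the tip. The set $Y = \{v_1, \dots, v_{n-1}\}$ satisfies~\eqref{EqnPast}, which proves (a).

For (b), let $Y$ satisfy~\eqref{EqnPast}, and note that $\kappa(K) = \kappa(H)$. The difference $e(Y) - e(K)$ counts the edges from vertices of $Y \setminus K$ to their parents in $Y$. It equals $m|Y \setminus K|$ only if all these parents lie in $Y$.
\end{proof}

We turn to part (iii). Call an event \emph{label-free} if it is determined by $G_\infty$ up to isomorphism, where for $f$ of linear type, each pair of vertices $(u,v)$ is marked with $B_v - B_u$. By Theorem~\ref{ThmDelay}(a), neither the graph nor the marks change if we discard finitely many steps and regard some $G_n$ as the seed. For a label-free event $\cE$, the Markov property therefore shows that the function $\varphi(G) = \mprob_G(\cE)$ on seeds satisfies $U\varphi = \varphi$. Our goal is to find, for every $\eta > 0$, a label-free event $\cE$ with
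\begin{equation}\label{EqnGoal}
\mprob_H(\cE) > 0 \qquad \text{and} \qquad \mprob_G(\cE) \le \eta \, \mprob_H(\cE) \quad \text{for every rival } G.
\end{equation}

For sublinear and explosive $f$, we use the following lemma.

\begin{lemma}[Proof in Appendix~\ref{AppNever}]\label{LemNever}
Suppose $f$ is sublinear or explosive. Alternatively, suppose $f(d) = d + \beta$ with $\beta > -m(m-2)/(m-1)$, and the rule is sequential or independent. For the seed $H$, there is a positive probability that no added vertex has all its parents in $K$.
\end{lemma}

Let $\cE_\infty$ be the event that some copy of $H$ has past equal to $K$. By Lemma~\ref{LemPast}(a), this is impossible for a rival. For the seed $H$, if the past were larger than $K$, then by Lemma~\ref{LemPast}(b) its oldest vertex outside $K$ would have all its parents in $K$. Thus, under the assumptions of Lemma~\ref{LemNever}, the event $\cE_\infty$ satisfies~\eqref{EqnGoal} with $\eta = 0$.

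Now let $f$ be of linear type. Under the simple rule, designate $m-1$ vertices of $H$ other than the tip as \emph{helpers}. Under the other two rules, there are no helpers. In each case, the helpers alone do not provide an admissible choice of parents, but the helpers and the tip together do. Let $K_0$ be the set of vertices of $K$ that are not helpers, and put
\begin{equation*}
F = \sum_{v \in K_0} f(\deg_H v), \qquad f_0 = f(d_0).
\end{equation*}
For $x > 0$, define the label-free event
\begin{equation*}
\cE_x = \left\{\text{for some copy of } H, \text{ every non-helper } u \text{ in its past has } B_u > B_z + x\right\}.
\end{equation*}
The next two lemmas compare the cost of $\cE_x$ for $H$ and for its rivals. Their constants do not depend on $x$.

\begin{lemma}\label{LemLower}
For every $\epsilon > 0$, we have $\mprob_H(\cE_x) \ge c \, e^{-(1+3\epsilon) F x}$ for all large $x$.
\end{lemma}

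\begin{proof}
Choose $\theta$ with $\theta \epsilon > (1+3\epsilon)F$, and an integer $N \ge \max\{h, N(\theta)\}$. With positive probability, each of the first $N - h$ new vertices is joined only to $z$ and the helpers. Restart the process at time $0$ from the resulting graph. Put $y = (1+3\epsilon)x$, and let $\cF$ be the event that no vertex of $K_0$ rings before time $y$. This event depends only on the first exponential variable of each vertex of $K_0$, and
\begin{equation*}
\mprob(\cF) = e^{-Fy}.
\end{equation*}
It suffices to show that, given $\cF$, the original copy of $H$ realizes $\cE_x$ with probability tending to one.

Let $\cN$ consist of $K_0$ and all added vertices that do not descend from $z$. By Lemma~\ref{LemPast}(b), every non-helper in the past belongs to $\cN$. The parents of an added member of $\cN$ are helpers or members of $\cN$, so at least one of them is in $\cN$. On $\cF$, no added member of $\cN$ is therefore born before time $y$.

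Let $R(t)$ count the rings of members of $\cN$ up to time $y+t$. At most $R(t)$ added members are born by that time, so the total degree of $\cN$ is at most $C + (m+1)R(t)$. Since $f(d) \le Cd$, the process $R$ jumps at rate at most $C(1+R)$, and hence $\E[R(t) \mid \cF] \le e^{Ct}$. For a sufficiently large fixed $\lambda$, it follows that
\begin{equation*}
\E\bigg[\sum_{u \in \cN \setminus K_0} e^{-\lambda(\tau_u - y)} \;\Big|\; \cF\bigg] \le \lambda \int_0^\infty e^{-\lambda t} \, \E[R(t) \mid \cF] \, dt \le C.
\end{equation*}
For an added vertex $u$, we have $B_u \ge \tau_u - \Phi(m) + A_u$, and $A_u$ is independent of $(\cF, \tau_u, \{u \in \cN\})$. For $u \in K_0$, we have $B_u \ge A_u - C$, and the law of $A_u - y$ given $\cF$ is the unconditional law of $A_u$. Theorem~\ref{ThmDelay}(b) now gives
\begin{equation*}
\E\bigg[\sum_{u \in \cN} e^{-\lambda(B_u - y)} \;\Big|\; \cF\bigg] \le C.
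\end{equation*}
By Markov's inequality, all $u \in \cN$ satisfy $B_u > y - \epsilon x = x + 2\epsilon x$ with conditional probability at least $1 - Ce^{-\lambda \epsilon x}$.

Finally, $B_z \le A_z + L_z$. The variable $A_z$ is independent of $\cF$, so $\mprob(A_z > \epsilon x \mid \cF) \to 0$. By Theorem~\ref{ThmDelay}(d) and the choice of $\theta$,
\begin{equation*}
\mprob(L_z > \epsilon x \mid \cF) \le C e^{-\theta \epsilon x} e^{Fy} \to 0.
\end{equation*}
Hence $B_z \le 2\epsilon x$ with conditional probability tending to one.
\end{proof}

\begin{lemma}\label{LemUpper}
For every $\epsilon \in (0,1)$ and every rival $G$, we have $\mprob_G(\cE_x) \le C e^{-(1-\epsilon)(F+f_0)x}$ for all $x>0$.
\end{lemma}

\begin{proof}
Take $\rho$ from Theorem~\ref{ThmDelay}(c) for the excess $\kappa(H)$. Choose an integer $J$ such that
\begin{equation*}
\Theta_* := (1-\epsilon) f_0 J \ge \max\{F + f_0, \, 2\rho\}.
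\end{equation*}
Put $q = 2(1+\epsilon)/\epsilon$, and fix an integer $N \ge \max\{h, J+m, N(q\Theta_*)\}$. We condition on the labeled graph $G_N = \Gamma$, for which there are finitely many possibilities, and restart the process at time $0$ from $\Gamma$. This does not affect differences of delays.

Let $W \subseteq V(\Gamma)$ and $z \notin W$. Suppose we are given numbers $0 < \lambda_u \le (1-\epsilon) f(\deg_\Gamma u)$ for $u \in W$, whose sum $\Theta$ is at most $\Theta_*$. Since $B_u \le A_u + L_u$, the inequalities of Markov and H\"older give
\begin{align}
\mprob\left(B_u > B_z + x \text{ for all } u \in W\right)
&\le e^{-\Theta x} \left\| e^{\sum_u \lambda_u A_u} \right\|_{1+\epsilon} \left\| e^{\sum_u \lambda_u L_u} \right\|_{q} \left\| e^{-\Theta B_z} \right\|_q \notag \\
&\le C e^{-\Theta x} \left\| e^{-\Theta B_z} \right\|_q. \label{EqnChernoff}
\end{align}
Here the first norm is finite by Theorem~\ref{ThmDelay}(b), because $(1+\epsilon)(1-\epsilon) < 1$. The second is finite by Theorem~\ref{ThmDelay}(d), because $e^{q\sum_u \lambda_u L_u} \le \sum_u e^{q\Theta_* L_u}$. For the third, we use $B_z \ge \tau_z - \Phi(d_z(\tau_z)) + A_z$ and parts (b) and (c) of the theorem. They show that this norm is finite for $z \in V(\Gamma)$, and at most $C n^{-\Theta/\rho}$ for $z = v_n$ with $n > N$.

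By Lemma~\ref{LemPast}(a), a copy realizing $\cE_x$ has tip $z = v_n$ with $n > h$, and $B_u > B_z + x$ for every non-helper $u \in \{v_1, \dots, v_{n-1}\}$. We distinguish two cases.

If $n \le N$, the copy is one of the finitely many copies in $\Gamma$. Since $n - 1 \ge h > |K|$, there is a vertex $u_0 \notin K$ older than $z$. Apply~\eqref{EqnChernoff} with $W = K_0 \cup \{u_0\}$, taking $\lambda_u = (1-\epsilon) f(\deg_H u)$ on $K_0$ and $\lambda_{u_0} = (1-\epsilon) f_0$. These values are allowed because $f$ is nondecreasing. The resulting bound is $Ce^{-(1-\epsilon)(F+f_0)x}$.

If $n > N$, at least $J$ of the vertices $v_1, \dots, v_{J+m}$ are not helpers. Apply~\eqref{EqnChernoff} to each $J$-element subset $W$ of these $J+m$ vertices, with $\lambda_u = (1-\epsilon) f_0$. A union bound over $W$ and $n$ gives
\begin{equation*}
C e^{-\Theta_* x} \sum_{n > N} n^{-\Theta_*/\rho} \le C e^{-(F+f_0)x}. \qedhere
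\end{equation*}
\end{proof}

Take $\epsilon$ so small that $(1-\epsilon)(F+f_0) > (1+3\epsilon)F$. Lemmas~\ref{LemLower} and~\ref{LemUpper} then show that $\cE_x$ satisfies~\eqref{EqnGoal} for all large $x$. This completes part (iii).

For part (iv), take $\eta < |\sigma U^j(H)|/2$, choose $\cE$ as in~\eqref{EqnGoal}, and let $\varphi(G) = \mprob_G(\cE)$. The signed measure $\sigma U^j$ has total variation norm at most $2$, so
\begin{equation}\label{EqnNonzero}
|\sigma \varphi| = |\sigma U^j \varphi| \ge \left(|\sigma U^j(H)| - 2\eta\right) \varphi(H) > 0.
\end{equation}
Let $\tilde\varphi$ equal $\varphi$ on graphs of excess $\kappa(H)$, and $0$ elsewhere. The excess is conserved and $U\varphi = \varphi$, so
\begin{equation*}
(\nu - \nu') U^{n-k} \tilde\varphi = \sigma U^{n-k} \varphi = \sigma\varphi \qquad \text{for all } n \ge k.
\end{equation*}
Since $0 \le \tilde\varphi \le 1$, we conclude that $\delta(\nu,\nu') \ge |\sigma\varphi| > 0$.
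\end{proof}

\section{The seed and the infinite graph}\label{SecInfinite}

The event $\cE_\infty$ depends only on $G_\infty$, whereas $\cE_x$ also uses the growth of the degrees. We now show that this extra information is sometimes indispensable. For $f(d) = d$, the threshold below agrees with the distinction between $m = 2$ and $m \ge 3$ found by Kleinberg and Kleinberg~\cite{KK05}.

\begin{theorem}\label{ThmInfinite}
Let $m \ge 2$.
\begin{enumerate}
\item[(a)] Suppose $f$ is sublinear or explosive. Alternatively, suppose $f(d) = d+\beta$ with $\beta > -m(m-2)/(m-1)$, and the rule is sequential or independent. Then distinct distributions on seeds with $k$ vertices give distinct distributions for the isomorphism class of $G_\infty$.
\item[(b)] Suppose $f(d) = d + \beta$ with $-d_0 < \beta \le -m(m-2)/(m-1)$, and the rule is sequential or independent. Then $G_\infty$ is almost surely isomorphic to a deterministic graph. This graph is the same for any two seeds that can be grown from a common seed.
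\end{enumerate}
\end{theorem}

\begin{proof}
For (a), note first that $G_\infty$ determines the excess of the seed $G_k$. Every finite set containing the seed has excess at most $\kappa(G_k)$, and each $V(G_n)$ attains this value. Hence
\begin{equation*}
\kappa(G_k) = \inf_{Y_0} \, \sup_{Y \supseteq Y_0} \kappa(Y),
\end{equation*}
where $Y_0$ and $Y$ range over finite sets of vertices. Choose $\sigma$ and $H$ as in the proof of Theorem~\ref{ThmMain}. By Lemma~\ref{LemNever}, inequality~\eqref{EqnNonzero} holds for $\cE = \cE_\infty$. The event $\cE_\infty \cap \{\kappa(G_k) = \kappa(H)\}$ depends only on the isomorphism class of $G_\infty$, and its probabilities under $\nu$ and $\nu'$ differ by $\sigma\varphi \ne 0$.

For (b), put $\chi = m/(2m+\beta)$, so that the assumption reads $m(1-\chi) \le 1$. The total weight during step $n$ is $(2m+\beta)n + O(1)$. Given the draws, the durations of the steps are independent, with means $\chi/n + O(n^{-2})$ and variances $O(n^{-2})$. Thus $\tau_{v_n} - \chi \log n$ converges almost surely. Since $\Phi(d) - \log d$ also converges, Theorem~\ref{ThmDelay}(a) shows that $n^{-\chi} \deg_{G_n} v$ has a positive finite limit for every $v$.

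Consequently, the conditional probability that step $n$ draws a given multiset of $m$ vertices is of order $n^{-m(1-\chi)}$, which is not summable. By the conditional Borel-Cantelli lemma, every such multiset is almost surely the parent multiset of infinitely many vertices.

Give the seed vertices level $0$, and give each added vertex a level one higher than the largest level of its parents. Level $i+1$ then consists of countably infinitely many vertices for each multiset of size $m$ whose largest level is $i$. This description determines $G_\infty$ from the seed, up to isomorphism. If $S$ can be grown from $S_0$, then the process started from $S_0$ passes through $S$ with positive probability. Hence $S$ and $S_0$ have the same limit.
\end{proof}

\section{Discussion}\label{SecDisc}

We have shown that a preferential attachment graph with $m \ge 2$ edges per vertex never completely forgets its seed. The proof needs cycles: a tree has at least two leaves, so there are no pinned trees, and our argument says nothing about $m=1$. R\'acz and Sridhar~\cite{RS22} showed that the influence of the seed allows one to detect that two graphs initially grew together. Theorem~\ref{ThmMain} supplies that hypothesis for the models studied here.

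The three classes in Definition~\ref{DefTypes} do not exhaust all attraction functions. Under the sequential rule we have $L_v = 0$, so Theorem~\ref{ThmDelay}(d) is trivial, and concavity is used nowhere else. For that rule, the same proof therefore covers every nondecreasing $f$ with $f(d) = O(d)$ and $\sum_d f(d)^{-2} < \infty$. We have not treated functions such as $d \log d$, which are superlinear but not explosive. Nor have we treated disconnected seeds or models that allow loops.

Finally, our tests rely on very unlikely events, and the resulting lower bounds on $\delta(S,T)$ are presumably far from sharp. It would be interesting to determine how small $\delta(S,T)$ can be for seeds with $k$ vertices, and whether this behavior changes at the threshold in Theorem~\ref{ThmInfinite}.

\begin{appendix}

\section{Results on the continuous time process}\label{AppCont}

Throughout this appendix, $f$ is of linear type. Its increments decrease to $1$, so $f(d) \ge f(m) + d - m$ for $d \ge m$. The degrees in $G_n$ sum to $2mn + O(1)$, and only seed vertices can have degree below $m$. Therefore
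\begin{equation}\label{EqnLambda}
\Lambda_n := \sum_{v \in V(G_n)} f(\deg_{G_n} v) \ge (m + f(m))\,n - C.
\end{equation}

\subsection{The maximum degree}

\begin{lemma}\label{LemMaxDeg}
There is $\chi \in (0,1)$ such that, for every seed, the random variable
\begin{equation*}
\xi = 1 + \sup_n \; n^{-\chi} \max_{v \in V(G_n)} \deg_{G_n} v
\end{equation*}
has finite moments of all orders.
\end{lemma}

\begin{proof}
Condition on $G_n$, write $\deg$ for degrees in $G_n$, and let $I_1, \dots, I_m$ be the draws of step $n$. We claim that every nondecreasing function $g \ge 0$ satisfies
\begin{equation}\label{EqnDraw}
\E\, g(\deg I_j) \le \frac{1}{\Lambda_n} \sum_v f(\deg v + m) \, g(\deg v), \qquad 1 \le j \le m.
\end{equation}
Under the sequential and independent rules, this holds because the weight of $v$ is at most $f(\deg v + m)$ and the total weight is at least $\Lambda_n$.

Under the simple rule, condition on the first $j-1$ draws, and let $R$ be the remaining total weight. Consider two remaining vertices $a$ and $b$ with $\deg a \ge \deg b$, so that their weights satisfy $f_a \ge f_b$. The next two draws are $(a,b)$ with probability $\frac{f_a f_b}{R(R - f_a)}$, and $(b,a)$ with probability $\frac{f_a f_b}{R(R - f_b)}$, which is no larger. Hence $\E\, g(\deg I_j)$ is nonincreasing in $j$, and~\eqref{EqnDraw} follows from the case $j=1$.

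Fix $\frac{m}{m+f(m)} < \chi_1 < \chi < 1$ and $p > 1/(\chi - \chi_1)$ with $p\chi_1>1$. Let $Q_n = \sum_v (\deg_{G_n} v)^p$. Then
\begin{equation*}
Q_{n+1} - Q_n \le m^p + p \sum_{j=1}^m (\deg I_j + m)^{p-1}.
\end{equation*}
For every $\eta > 0$, we have $f(d+m)(d+m)^{p-1} \le (1+\eta) d^p + C_\eta$. Taking $\eta$ small and using~\eqref{EqnLambda} and~\eqref{EqnDraw}, we obtain
\begin{equation*}
\E[Q_{n+1} \mid G_n] \le \left(1 + \frac{p\chi_1}{n}\right) Q_n + C
\end{equation*}
for all large $n$. It follows that $\E Q_n = O(n^{p\chi_1})$, and so $\E (\xi - 1)^p \le \sum_n n^{-p\chi} \, \E Q_n < \infty$. This holds for all large $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmDelay}}

We start with (b). The series defining $A_v$ converges almost surely, since $\sum_d f(d)^{-2} < \infty$. It involves only the variables $E_{v,d}$ belonging to $v$, and these play no role before time $\tau_v$. This gives the independence statements. For $\lambda < f(d_v(\tau_v))$,
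\begin{equation*}
\E e^{\lambda A_v} = \prod_{d \ge d_v(\tau_v)} \frac{e^{-\lambda/f(d)}}{1 - \lambda/f(d)} < \infty,
\end{equation*}
because the factors are finite and equal to $1 + O(f(d)^{-2})$.

For (c) and (d), we use the fact that, given the whole sequence of draws, the waiting times between rings are independent exponential variables whose rates are the total weights. Since $f(d) \le Cd$, these rates are at most $\rho i$ during step $i$, where $\rho$ depends only on $f$, $m$, and the excess. Hence
\begin{equation*}
\E e^{-\theta \tau_{v_n}} \le \prod_{i=k}^{n-1} \left(1 + \frac{\theta}{\rho i}\right)^{-1} = O(n^{-\theta/\rho}).
\end{equation*}
This proves (c), and it also shows that $\tau_{v_n} \to \infty$ almost surely.

For (d), let $N(\theta) = \max\{2m, 4\theta/f(d_0)\}$. During step $n \ge N(\theta)$, at least $n - m + 1$ vertices have not been drawn, so the total weight is at least $f(d_0) n/2 \ge 2\theta$. Let $n_1 < n_2 < \cdots$ be the steps in which $v$ is drawn. The lost time $L_v$ is at most the total duration of these steps. Therefore
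\begin{equation*}
\E\left[e^{\theta L_v} \mid \text{draws}\right] \le \prod_i \left(1 - \frac{2\theta}{f(d_0) n_i}\right)^{-m} \le \exp\bigg(C \sum_i \frac{1}{n_i}\bigg).
\end{equation*}
We have $n_i \ge i$. With $\xi$ and $\chi$ as in Lemma~\ref{LemMaxDeg}, we also have $i \le \deg_{G_{n_i+1}} v \le 2\xi n_i^\chi$. Thus
\begin{equation*}
\sum_i \frac{1}{n_i} \le \sum_{i \ge 1} \min\left\{\frac1i, \left(\frac{2\xi}{i}\right)^{1/\chi}\right\} \le C + C \log \xi,
\end{equation*}
where we split the sum at $i = (2\xi)^{1/(1-\chi)}$. It follows that $\E e^{\theta L_v} \le C\,\E \xi^C < \infty$.

Finally, we prove (a). Restarting from a sufficiently large $G_n$ and applying (d) shows that every $L_v$ is finite almost surely. The time that $v$ spends at degree $d$ is $E_{v,d}/f(d)$, plus the time it loses at that degree. Hence $v$ reaches every large degree $d$ at a finite time $T_v(d)$, and $T_v(d) - \Phi(d) \to B_v$. Since $\Phi(d+1) - \Phi(d) \to 0$, we obtain $t - \Phi(d_v(t)) \to B_v$. The other assertion follows by taking $t = \tau_{v_n}$. \qed

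\section{Useful results on graphs}\label{AppGraphs}

In this appendix, we prove Lemma~\ref{LemPinned}. We repeatedly use the following observation: if a graph $G$ can be grown in $j$ steps from exactly one member of the support of a signed measure $\sigma$, then $\sigma U^j(G) \ne 0$.

Call a nonempty set $P \subseteq V(G)$ \emph{cappable} if one can add a vertex $x$, with an admissible choice of parents in $P$, so that every vertex of $P$ has degree greater than $m$ in the subgraph induced by $P \cup \{x\}$. In that case, $P \cup \{x\}$ is cappable in the enlarged graph: join the next vertex to $x$ and to $m-1$ vertices of $P$.

\begin{lemma}\label{LemCap}
For $\sigma$ as in Lemma~\ref{LemPinned}, there is $j$ such that some graph in the support of $\sigma U^j$ has a cappable set.
\end{lemma}

\begin{proof}
Let $\cS$ be the support of $\sigma$, which is finite. First suppose the rule is sequential or independent. Choose $S \in \cS$ and $a \in V(S)$ so that $\Delta = \deg_S a$ is as large as possible. Form $G$ by joining a new vertex $y$ to $a$ by $m$ edges.

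Suppose $u$ has degree $m$ in $G$ and $G - u \in \cS$. Then $u \ne a$, and the degree of $a$ in $G - u$ is at most $\Delta$. So all $m$ edges of $u$ go to $a$, and $G - u$ is isomorphic to $S$. Thus $\sigma U(G) \ne 0$. The set $\{a,y\}$ is cappable, using one edge to $y$ and $m-1$ edges to $a$.

Now suppose the rule is simple, and that some member of $\cS$ contains a clique of size $i \le m+1$. Call a set $M$ of $m$ vertices \emph{good} if it contains a clique of size $i$ (when $i \le m$), or if it is contained in a clique of size $m+1$ (when $i = m+1$). Choose $S \in \cS$ and a good set $M \subseteq V(S)$ so that $s = \sum_{v \in M} \deg_S v$ is as large as possible. Form $G$ by joining a new vertex $y$ to $M$. Suppose $u \ne y$ has degree $m$ in $G$ and $G - u \in \cS$. Let $r$ be the number of neighbors of $u$ in $M$.
\begin{itemize}
\item If $u \notin M$, then $M$ is good in $G - u$, because $y$ is adjacent to all of $M$. Its degree sum there is $s + m - r$. Maximality gives $r = m$, so the neighborhood of $u$ is $M$.
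\item If $u \in M$, then $\deg_S u = m-1$, which forces $i \le m$. The set $(M \setminus \{u\}) \cup \{y\}$ is good in $G - u$, and its degree sum there is $s + (m-1) - r$. Maximality gives $r = m-1$, so the neighborhood of $u$ in $S$ is $M \setminus \{u\}$.
\end{itemize}
In both cases, exchanging $u$ and $y$ is an automorphism of $G$, so $G - u$ is isomorphic to $S$. Thus $\sigma U(G) \ne 0$.

If $i \le m$, then $G$ contains a clique of size $i+1$. If $i = m+1$, then $G$ contains a clique of size $m$ with two common neighbors. These $m+2$ vertices form a cappable set: join the new vertex to both common neighbors and to $m-2$ vertices of the clique. The lemma follows by applying this argument to $\sigma U^{i-1}$ for $i = 1, \dots, m+1$ in turn.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemPinned}]
By Lemma~\ref{LemCap}, we may assume that some member of the support $\cS$ of $\sigma$ has a cappable set. Let $k$ be the common size of the members of $\cS$. Choose $S \in \cS$ and a cappable set $P \subseteq V(S)$ with $|P|$ as large as possible. Grow $H$ from $S$ in three stages, choosing the unspecified parents admissibly:
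\begin{enumerate}
\item Add a vertex $x$ witnessing that $P$ is cappable.
\item For each $v \in V(S)$, add $m+1$ vertices, each joined to $x$, to $v$, and to $m-2$ further vertices of $S$. Call these new vertices $a_1, \dots, a_r$, where $r = k(m+1)$.
\item Put $b_1 = a_1$. For $i = 2, \dots, r$, add a vertex $b_i$ joined to $b_{i-1}$, to $a_i$, and to $m-2$ further vertices among $a_1, \dots, a_r$.
\end{enumerate}
Every vertex of $S$ gains at least $m+1$ edges, and every added vertex except $b_r$ gains at least one edge after its birth. Thus $H$ is pinned, with tip $b_r$.

Suppose that $H$ can also be grown from $S' \in \cS$. This gives an ordering of $V(H)$ in which the first $k$ vertices induce $S'$, and each later vertex has exactly $m$ edges to earlier ones. The set $P \cup \{x\}$ is not contained in $V(S')$, since it would be a cappable set larger than $P$. Its last vertex in the ordering therefore has at most $m$ edges to the rest of the set, and so this vertex is $x$. It follows that $x \notin V(S')$, and that the edges from $x$ to earlier vertices are exactly its $m$ edges to $P$. In particular, every $a_i$ comes after $x$.

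The set $Y$ of vertices preceding $x$ induces a connected graph. It contains $P$, and it avoids $x, a_1, \dots, a_r$. Removing these vertices from $H$ separates $V(S)$ from $b_2, \dots, b_r$, so $Y \subseteq V(S)$. Since $V(S') \subseteq Y$ and $|S'| = |S|$, we conclude that $S' = S$. Hence $H$ can be grown from exactly one member of $\cS$.
\end{proof}

\section{Proof of Lemma~\ref{LemNever}}\label{AppNever}

Call a step \emph{bad} if all its draws lie in $K$. Starting from $H$, add $m-1$ vertices, each joined to $z$ and to $m-1$ vertices of $K$. Call $z$ and these new vertices the \emph{leaders}. Then join each further vertex to the $m$ leaders, and let $\Gamma_N$ be the graph obtained when there are $N \ge h+m-1$ vertices. This history has positive probability and no bad steps, and the degrees of the vertices of $K$ in $\Gamma_N$ do not depend on $N$. It suffices to find $N$ such that the process started from $\Gamma_N$ has no bad step with positive probability.

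First suppose $f$ is explosive, and run the process in continuous time. At any moment, some leader has not been drawn in the current step. The time that a leader $v$ spends undrawn with degree $d$ is at most $E_{v,d}/f(d)$. Hence all steps are completed by the time
\begin{equation*}
T = \sum_{\text{leaders } v} \; \sum_{d \ge m} \frac{E_{v,d}}{f(d)},
\end{equation*}
which is finite almost surely and independent of the exponential variables belonging to $K$. If $w$ is the initial total weight of $K$, then no vertex of $K$ is ever drawn with probability at least $\E e^{-wT} > 0$.

In the remaining cases, let $D_n$ be the total degree of $K$ in $G_n$. We claim that there are constants $\chi$, $a$, and $N_0$, with $m(1-\chi) > 1$, such that each draw of step $n \ge N_0$ lies in $K$ with conditional probability at most
\begin{equation*}
p_n = \frac{\chi (D_n + a)}{mn}.
\end{equation*}
Suppose $f$ is sublinear. The average degree of $G_n$ is bounded, so at least $n/2$ vertices have degree at most some constant. The total weight at each draw is therefore at least $cn$ for large $n$. For any $\eta > 0$, the weight of $K$ is at most $\eta D_n + C_\eta$. The claim thus holds for every $\chi > 0$.

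Suppose instead that $f(d) = d + \beta$ and the rule is sequential or independent. The total weight is at least $(2m+\beta)n - C$, and the weight of $K$ is at most $D_n + C$. So any $\chi > m/(2m+\beta)$ gives the bound $p_n$. The assumption on $\beta$ allows us to choose such a $\chi$ with $m(1-\chi) > 1$.

Increase $a$ until $\chi' = (1 + m/a)^{m-1} \chi$ also satisfies $m(1-\chi') > 1$, and put $X_n = D_n + a$. The increment $X_{n+1} - X_n$ lies in $[0,m]$, and its conditional mean is at most $mp_n$. Hence
\begin{equation*}
\E[X_{n+1}^m \mid G_n] \le X_n^m + m (X_n + m)^{m-1} \cdot m p_n \le \left(1 + \frac{m\chi'}{n}\right) X_n^m.
\end{equation*}
Starting from $\Gamma_N$ with $N \ge N_0$, we obtain $\E X_n^m \le C (n/N)^{m\chi'}$, where $C$ does not depend on $N$. The expected number of bad steps is therefore at most
\begin{equation*}
\sum_{n \ge N} \E p_n^m \le C N^{-m\chi'} \sum_{n \ge N} n^{-m(1-\chi')} \le C N^{1-m}.
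\end{equation*}
Since $m \ge 2$, this is less than one for large $N$. \qed

\end{appendix}

\end{document}
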